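\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}
\usepackage[colorlinks=true]{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\la}{\lambda}
\newcommand{\ga}{\gamma}
\newcommand{\si}{\sigma}
\newcommand{\ka}{\kappa}
\newcommand{\de}{\delta}
\newcommand{\pa}{\partial}
\newcommand{\wt}{\widetilde}
\newcommand{\ir}{\int_{\R^N}}
\DeclareMathOperator{\dist}{dist}

\title[Normalized solutions with a repulsive potential]{A short existence proof for normalized solutions of mass supercritical Schr\"odinger equations with a repulsive potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Nonlinear Schr\"odinger equations, prescribed mass, linking, Hardy inequality.}
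\subjclass[2020]{35J20, 35J61, 35Q55.}

\begin{document}

\begin{abstract}
Bartsch, Molle, Rizzi and Verzini proved that the equation
\[
 -\Delta u+V(x)u+\la u=|u|^{p-2}u\qquad\text{in }\R^N,\qquad 2+\tfrac4N<p<2^*,
\]
has a nonnegative solution with prescribed $L^2$-norm if $V\ge0$ vanishes at infinity and satisfies one of two sets of explicit bounds. We give a short proof of their theorem that treats bounded and singular potentials at once and does not use a splitting lemma. A Hardy identity confines the Lagrange multiplier to a fixed interval, and on this interval compactness follows from an elementary inequality for the logarithm.
\end{abstract}

\maketitle

\section{Introduction}

Given $\rho>0$ and a potential $V\ge0$ vanishing at infinity, we consider the problem of finding $(u,\la)\in H^1(\R^N)\times(0,\infty)$ such that
\begin{equation}\label{eq:P}
\left\{
\begin{aligned}
 &-\Delta u+V(x)u+\la u=|u|^{p-2}u\qquad\text{in }\R^N,\\
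 &u\ge0,\qquad \|u\|_2=\rho .
\end{aligned}
\right.
\end{equation}
Throughout, $2+\frac4N<p<2^*$, where $2^*=\frac{2N}{N-2}$ for $N\ge3$ and $2^*=\infty$ for $N=1,2$. A solution gives a standing wave $e^{i\la t}u(x)$ of the nonlinear Schr\"odinger equation whose mass, a conserved quantity, is assigned. It is a critical point of
\[
 F(u)=\frac12\ir\big(|\nabla u|^2+Vu^2\big)\,dx-\frac1p\ir|u|^p\,dx
 \quad\text{on}\quad S_\rho=\{u\in H^1(\R^N):\|u\|_2=\rho\},
\]
and the frequency $\la$ is the Lagrange multiplier.

For these exponents $F$ has no lower bound on $S_\rho$. The autonomous problem was solved by Jeanjean \cite{J}, who added the dilation parameter as a variable in order to obtain Palais-Smale sequences that almost satisfy the Pohozaev identity. If $V\ge0$ is nontrivial and vanishes at infinity, the mountain pass level is not attained. Bartsch, Molle, Rizzi and Verzini \cite{BMRV} found a solution at a higher level, by linking with the translates and dilates of the autonomous ground state. Later work deals with negative potentials \cite{MRV}, more general nonlinearities \cite{DZ,BQZ} and the Schr\"odinger-Poisson equation \cite{PR}. Radial and periodic potentials have recently been treated by Morse index estimates and blow-up analysis \cite{CJ,HIJ}. For the main theorem of \cite{BMRV} we know of no simpler proof than the original one.

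In this paper we keep the min-max class of \cite{BMRV} and the dilation variable of \cite{J}, and we replace the three long parts of the argument.

First, the lower bound for the min-max level is obtained in \cite{BMRV} from a continuum of zeros of a barycentre map, auxiliary min-max problems over connected sets, and the decomposition of an auxiliary Palais-Smale sequence. We link instead with an explicit set, on which the $L^p$-norm and a barycentre are prescribed. On this set the bound comes directly from the sharp Sobolev inequality.

Second, the potential contributes two terms to the Pohozaev identity. In \cite{BMRV} they are estimated separately, once for bounded and once for singular potentials. We combine them into one term and control it by a Hardy identity. One computation then covers both cases and gives $0<\la<5\la_\rho$, where $\la_\rho$ is the frequency of the autonomous ground state.

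Third, compactness is obtained in \cite{BMRV} from the splitting lemma of \cite{BC} and a minimization over the masses of the pieces, with constants matched to the assumptions. We extract only one bubble. A loss of compactness then forces $t=\la/\la_\rho$ to satisfy $t\ge1$ and $t\ge2+2\ln t$, which is impossible for $t<5$.

Section \ref{sec:results} contains the theorem of \cite{BMRV} and a more general statement. The latter is proved in Section \ref{sec:proof}, and the former is deduced from it in Section \ref{sec:cases}. The classical results that we quote are stated in Appendix \ref{app}; no result of \cite{BMRV} is used. We write $\|\cdot\|$ for the norm of $H^1(\R^N)$, $\|\cdot\|_r$ for that of $L^r(\R^N)$, and $B_R$ for the closed ball of radius $R$ about the origin.

\section{Statement of results}\label{sec:results}

We shall use the exponents
\[
 \ga=\frac{N(p-2)}2\in(2,p),\qquad \si=\frac{p-\ga}{p-2}\in(0,1),\qquad\text{so that}\quad 1-\si=\frac{\ga-2}{p-2}.
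\]
For $\la>0$ let $U_\la(x)=\la^{1/(p-2)}U_1(\sqrt\la\,x)$ be the positive radial solution in $H^1(\R^N)$ of $-\Delta u+\la u=u^{p-1}$. Exactly one value $\la_\rho$ gives $\|U_{\la_\rho}\|_2=\rho$. We put $Z=U_{\la_\rho}$ and $m=F_\infty(Z)$, where $F_\infty$ denotes $F$ with $V=0$. (These are $Z_\rho$ and $m_\rho$ in \cite{BMRV}.) By scaling,
\begin{equation}\label{eq:scale}
 \|U_{t\la_\rho}\|_2^2=t^{\si-1}\rho^2,\qquad \|U_{t\la_\rho}\|_p^p=t^\si\|Z\|_p^p\qquad\text{for }t>0,
\end{equation}
and the Nehari and Pohozaev identities give
\begin{equation}\label{eq:Z}
 \|\nabla Z\|_2^2=\frac\ga p\|Z\|_p^p=\frac{2\ga}{\ga-2}\,m,\qquad \la_\rho\rho^2=\frac{2\si}{1-\si}\,m .
\end{equation}
The translates and dilates of $Z$ are denoted by
\[
 z_{y,h}=(h\star Z)(\cdot-y)\in S_\rho,\qquad\text{where}\quad (h\star u)(x)=e^{Nh/2}u(e^hx),\quad y\in\R^N,\ h\in\R.
\]

Let $W(x)=|x|V(x)$, and for $N\ge3$ let $A$ be the best constant in $\|u\|_{2^*}\le A\|\nabla u\|_2$. In both of the following assumptions, taken from \cite{BMRV}, $V\ge0$ and $V(x)\to0$ as $|x|\to\infty$.
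\begin{itemize}
\item[$(V_1)$] $N\ge1$, $V,W\in L^\infty(\R^N)$, $0<\|V\|_\infty<2\min\{1,\frac2N\}\,m/\rho^2$, and
\begin{equation}\label{eq:V1}
 \rho^2\|W\|_\infty^2\le \frac{m\,(2N-p(N-2))^2\,(N(p-2)-4)}{2(p-2)\big(N(2p-1)(p-2)+2(2N-p(N-2))\big)} .
\end{equation}
\item[$(V_2)$] $N\ge3$, $V\in L^{N/2}(\R^N)$, $W\in L^N(\R^N)$, and
\begin{equation}\label{eq:V2}
 2NA^2\Big[1+\frac{N(p-2)}2\Big]\|V\|_{N/2}+4A\Big[1+\frac{N(p-2)^2}{2N-p(N-2)}\Big]\|W\|_N\le N(p-2)-4 .
\end{equation}
\end{itemize}
In \cite{BMRV} assumption $(V_2)$ includes a second upper bound for $\|V\|_{N/2}$. We have omitted it because it is not needed.

\begin{theorem}[{\cite[Theorem 2.1]{BMRV}}]\label{thm:main}
Let $\rho>0$ and $2+\frac4N<p<2^*$. Under either of the assumptions $(V_1)$ and $(V_2)$, problem \eqref{eq:P} has a solution $(u,\la)\in H^1(\R^N)\times(0,\infty)$.
\end{theorem}

The proof uses only the following three properties of the potential.
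\begin{itemize}
\item[$(H_0)$] $V\ge0$ is measurable, $V(x)\to0$ as $|x|\to\infty$, and there is $C>0$ such that
\[
 \ir(V+W^2)u^2\,dx\le C\|u\|^2\qquad\text{for all }u\in H^1(\R^N).
\]
\item[$(H_1)$] $F(z_{y,h})\le2m$ for all $y\in\R^N$ and $h\in\R$.
\item[$(H_2)$] $\displaystyle\|Wu\|_2\|\nabla u\|_2\le\frac\si2\Big(m+\frac{\ga-2}\ga\|\nabla u\|_2^2\Big)$ for all $u\in S_\rho$.
\end{itemize}

\begin{theorem}\label{thm:gen}
Let $N\ge1$, $\rho>0$ and $2+\frac4N<p<2^*$. If $(H_0)$, $(H_1)$ and $(H_2)$ hold, then \eqref{eq:P} has a solution $(u,\la)$ with $0<\la<5\la_\rho$.
\end{theorem}

\begin{remark}
a) Theorem \ref{thm:gen} also applies to potentials that lie neither in $L^\infty$ nor in $L^{N/2}$. If $N\ge3$ and $0\le V(x)\le\varepsilon|x|^{-2}$ with $\varepsilon=\varepsilon(N,p)$ small, then Hardy's inequality gives \eqref{eq:forms} below, and there is a solution for every $\rho>0$.

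b) The proof that $\la>0$ needs an additional paragraph when $N=1$. The reason is the term $\frac{N-2}2\int Vu^2$ in the formula for $\la$. The arXiv version of \cite{BMRV} drops this term from a lower bound, but it is negative in dimension one.
\end{remark}

\section{Proof of Theorem \ref{thm:gen}}\label{sec:proof}

If $V=0$ a.e., then $(Z,\la_\rho)$ is a solution, so we assume $V\not\equiv0$. We set
\[
 q_\la(u)=\|\nabla u\|_2^2+\la\|u\|_2^2,\qquad K(u)=\|\nabla u\|_2^2+\ir Vu^2\,dx .
\]

\subsection{Linking geometry}
As in \cite{BC}, a barycentre is used to detect translations. The simple choice $\beta(u)=\ir\frac x{|x|}u^2\,dx$ is sufficient. It is Lipschitz continuous on $S_\rho$ for the $L^2$-norm, and by dominated convergence
\begin{equation}\label{eq:beta}
 \beta(z_{y,h})=\ir\frac{y+e^{-h}x}{|y+e^{-h}x|}\,Z^2\,dx=\rho^2\frac y{|y|}+o(1)\qquad\text{as }|y|\to\infty,
\end{equation}
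uniformly for bounded $h$. Let
\[
 \Sigma=\{u\in S_\rho:\ \beta(u)=0,\ \|u\|_p=\|Z\|_p\},\qquad L=\inf_\Sigma F .
\]
Note that $Z\in\Sigma$.

\begin{lemma}\label{lem:L}
$L>m$.
\end{lemma}

\begin{proof}
For $u\in\Sigma$ we have
\[
 2\big(F(u)-m\big)=\big(q_{\la_\rho}(u)-q_{\la_\rho}(Z)\big)+\ir Vu^2\,dx,
\]
and both terms are nonnegative, the first one by the Sobolev inequality \eqref{eq:sob}. If $L\le m$, both tend to zero along a sequence $u_n\in\Sigma$. By (A2), a subsequence satisfies $u_n=\pm z_{y_n,0}+o(1)$ in $H^1(\R^N)$. Since $\beta(u_n)=0$, \eqref{eq:beta} shows that $(y_n)$ is bounded, and we may assume $y_n\to y$. Then $\int Vz_{y,0}^2=0$, which is impossible because $Z>0$ and $V\not\equiv0$.
\end{proof}

Next we look at $F(z_{y,h})$ for large parameters. By \eqref{eq:Z},
\begin{equation}\label{eq:fibre}
 F_\infty(z_{y,h})=\Big(\frac{e^{2h}}2-\frac{e^{\ga h}}\ga\Big)\|\nabla Z\|_2^2\le m .
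\end{equation}
By $(H_0)$, $V$ is locally integrable and $\int Vz_{y,h}^2\le C'(1+e^{2h})$. Moreover, for every $r>0$,
\[
 \ir Vz_{y,h}^2\,dx\le\|V\|_{L^1(B_r)}\sup_{B_r}z_{y,h}^2+\rho^2\sup_{|x|>r}V .
\]
Since $Z$ is bounded and vanishes at infinity, this integral tends to zero as $h\to-\infty$, uniformly in $y$, and also as $|y|\to\infty$, uniformly for bounded $h$. We can therefore fix $T>0$ with $F(z_{y,\pm T})\le m$ for all $y$. By Lemma \ref{lem:L} and \eqref{eq:beta}, we can then fix $R>0$ such that
\[
 F(z_{y,h})<L\quad\text{and}\quad\beta(z_{y,h})\cdot y>0\qquad\text{for }|y|=R,\ |h|\le T .
\]
Following \cite{BMRV}, we set $Q=B_R\times[-T,T]$ and
\[
 \Gamma=\{g\in C(Q,S_\rho):\ g(y,h)=z_{y,h}\text{ on }\pa Q\},\qquad c=\inf_{g\in\Gamma}\max_QF\circ g .
\]

\begin{proposition}\label{prop:link}
We have $m<c\le2m$ and $\max_{\pa Q}F(z_{y,h})<c$.
\end{proposition}

\begin{proof}
The bound $c\le2m$ follows from $(H_1)$, and it remains to show that $c\ge L$. Given $g\in\Gamma$, define
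\[
 f=(f_1,f_2):Q\to\R^N\times\R,\qquad f_1=\beta\circ g,\quad f_2=\|g\|_p^p-\|Z\|_p^p .
\]
If $|y|=R$, then $f_1\cdot y>0$. If $|h|=T$, then $f_2=(e^{\ga h}-1)\|Z\|_p^p$ has the sign of $h$. So the linear homotopy from $f$ to the identity has no zero on $\pa Q$, and by the Brouwer degree $f$ has a zero in $Q$. This means that $g(Q)$ meets $\Sigma$.
\end{proof}

\subsection{A bounded Palais-Smale sequence}
The Pohozaev functional of the problem is
\[
 P(u)=K(u)+E(u)-\frac\ga p\|u\|_p^p,\qquad\text{where}\quad E(u)=\ir Vu\Big(x\cdot\nabla u+\frac{N-2}2u\Big)dx .
\]
By $(H_0)$, $E$ is a continuous quadratic form on $H^1(\R^N)$. The following estimate for it does not involve any norm of $V$ when $N\ge2$.

\begin{lemma}\label{lem:hardy}
Let $u\in H^1(\R^N)$. If $N\ge2$, then $|E(u)|\le\|Wu\|_2\|\nabla u\|_2$. If $N=1$, the same bound holds for $|E(u)+\frac12\int Vu^2|$. In particular $E(u)\le\|Wu\|_2\|\nabla u\|_2$ for every $N$.
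\end{lemma}

\begin{proof}
For $N=1,2$ this is the Cauchy-Schwarz inequality. For $N\ge3$ write $E(u)=\int Vu\,x\cdot X$ with $X=\nabla u+\frac{N-2}2\frac x{|x|^2}u$. Expanding the square and integrating by parts, as in the usual proof of Hardy's inequality, gives
\[
 \|X\|_2^2=\|\nabla u\|_2^2-\frac{(N-2)^2}4\ir\frac{u^2}{|x|^2}\,dx\le\|\nabla u\|_2^2 .
\]
The Cauchy-Schwarz inequality again completes the proof.
\end{proof}

\begin{proposition}\label{prop:PS}
There are a bounded sequence $u_n\in S_\rho$ and $\la\in\R$ such that
\[
 F(u_n)\to c,\qquad P(u_n)\to0,\qquad \|u_n^-\|_2\to0,\qquad F'(u_n)+\la u_n\to0\ \text{ in }H^{-1}(\R^N).
\]
\end{proposition}

\begin{proof}
We use Jeanjean's functional $\wt F(v,s)=F(s\star v)$ from \cite{J}. The identity
\[
 F(s\star v)-F(v)=\int_0^sP(\tau\star v)\,d\tau
\]
holds for $v\in C_c^\infty(\R^N)$ by differentiation, and for $v\in H^1(\R^N)$ by density. Hence $\pa_s\wt F(v,s)=P(s\star v)$, while $\pa_v\wt F(v,s)[\varphi]=F'(s\star v)[s\star\varphi]$. Dilations form a strongly continuous group on $H^1(\R^N)$ and on its dual, so $\wt F$ is of class $C^1$.

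Consider the continuous maps $(v,s):Q\to S_\rho\times\R$ that equal $(z_{y,h},0)$ on $\pa Q$. The min-max level of $\wt F$ over this class is $c$, because $s\star v\in\Gamma$ for every such map and $(g,0)$ is such a map for every $g\in\Gamma$. Take a minimizing sequence $g_n\in\Gamma$; replacing $g_n$ by $|g_n|$, we may assume $g_n\ge0$. By Proposition \ref{prop:link} we can apply (A4) to the maps $(g_n,0)$. This gives a Palais-Smale sequence $(v_n,s_n)$ for $\wt F$ on $S_\rho\times\R$ at level $c$, with $s_n\to0$ and $\|v_n^-\|_2\to0$. Then $u_n=s_n\star v_n$ has the first three properties, and $F'(u_n)[\varphi]=o(1)\|\varphi\|$ uniformly for $\varphi\in H^1(\R^N)$ with $\int u_n\varphi=0$.

By Lemma \ref{lem:hardy} and $(H_2)$,
\begin{equation}\label{eq:K}
 \frac{\ga-2}2K(u_n)=\ga F(u_n)-P(u_n)+E(u_n)\le\ga c+o(1)+\frac{\si m}2+\frac\si\ga\cdot\frac{\ga-2}2K(u_n).
\end{equation}
Since $\si<\ga$, the sequence is bounded. Therefore $\la_n=-F'(u_n)[u_n]/\rho^2$ is bounded and $F'(u_n)+\la_nu_n\to0$ in $H^{-1}(\R^N)$. We pass to a subsequence with $\la_n\to\la$.
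\end{proof}

Along a further subsequence the limits
\[
 a=\lim\|\nabla u_n\|_2^2,\qquad b=\lim\|u_n\|_p^p,\qquad \ka=\lim\ir Vu_n^2\,dx,\qquad e=\lim E(u_n)
\]
exist. By Proposition \ref{prop:PS} they satisfy
\begin{equation}\label{eq:system}
 a+\ka=2c+\frac2pb,\qquad a+\ka+e=\frac\ga pb,\qquad a+\ka+\la\rho^2=b .
\end{equation}
Thus $\frac{\ga-2}pb=2c+e$ and $(1-\si)\la\rho^2=2\si c+e$. In view of \eqref{eq:Z}, these two relations read
\begin{equation}\label{eq:t}
 t:=\frac\la{\la_\rho}=\frac cm+\frac e{2\si m},\qquad\qquad \frac b{\|Z\|_p^p}=(1-\si)\frac cm+\si t .
\end{equation}

\begin{proposition}\label{prop:t}
$0<t<5$.
\end{proposition}

\begin{proof}
Put $\de=\frac\si2\big(m+\frac{\ga-2}\ga a\big)$. The equality in \eqref{eq:K} gives $(\ga-2)(a+\ka)=2\ga c+2e$, so
\begin{equation}\label{eq:delta}
 \de\le\si\Big(\frac m2+c\Big)+\frac\si\ga\,e,\qquad\text{where }0<\frac\si\ga<\frac12 .
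\end{equation}
By Lemma \ref{lem:hardy} and $(H_2)$ we have $e\le\de$. If $e\ge0$, then \eqref{eq:delta} yields $e\le\si(m+2c)$, and hence $0<t\le2\frac cm+\frac12<5$.

Now let $e<0$. Then $t<2$, and we have to show that $t>0$, that is, $-e<2\si c$. For $N\ge2$ this is immediate, since $-e\le\de\le\si(\frac m2+c)<2\si c$.

For $N=1$ we have $p=2\ga+2$ and $\si=\frac12+\frac1\ga$, and therefore
\begin{equation}\label{eq:N1}
 -e\le\de+\frac\ka2,\qquad \de\le\frac m4+\frac m{2\ga}+\frac a4 .
\end{equation}
Suppose that $t\le0$. The last equation in \eqref{eq:system} gives $b\le a+\ka$, and then the first one gives $a+\ka\le2c(1+\frac1\ga)$. Consequently
\[
 c+\frac{2c}\ga=2\si c\le-e\le\de+\frac\ka2\le\de+c+\frac c\ga-\frac a2 ,
\]
so that $\frac a2+\frac m\ga\le\de$. Together with \eqref{eq:N1} this implies $a\le m(1-\frac2\ga)$ and $\de\le\frac m2$. In particular $a<m<\|\nabla Z\|_2^2$, so $\frac\ga pb\le a$ by \eqref{eq:GN}. The second equation in \eqref{eq:system} now gives $\ka\le-e\le\de+\frac\ka2$, hence $\ka\le m$. But then $2c\le a+\ka<2m$, a contradiction.
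\end{proof}

\subsection{Convergence of the Palais-Smale sequence}
We pass to subsequences without further mention. Let $u$ be the weak limit of $u_n$. It is nonnegative and solves $-\Delta u+Vu+\la u=u^{p-1}$. If $u_n\to u$ in $L^p(\R^N)$, then
\[
 K(u_n)+\la\|u_n\|_2^2=\|u_n\|_p^p+o(1)\to\|u\|_p^p=K(u)+\la\|u\|_2^2 .
\]
Since $\la>0$, this gives $u_n\to u$ in $H^1(\R^N)$. Hence $u\in S_\rho$, and the theorem is proved.

Suppose instead that $\|u_n-u\|_p$ stays away from zero. By Lions' lemma (A3) and the local compactness of the Sobolev embedding, there are points $y_n$ with $|y_n|\to\infty$ such that $w_n=u_n(\cdot+y_n)$ converges weakly and a.e.\ to some $w\ge0$, $w\ne0$. As $V$ vanishes at infinity, $w$ solves $-\Delta w+\la w=w^{p-1}$. By (A1) it is a translate of $U_\la$. Since $\|w\|_2\le\rho$, \eqref{eq:scale} shows that
\[
 t\ge1\qquad\text{and}\qquad\|w\|_p^p=t^\si\|Z\|_p^p .
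\]
Let $r_n=w_n-w$. We have $q_\la(w_n)\le\|w_n\|_p^p+o(1)$ because $V\ge0$, and $q_\la(w)=\|w\|_p^p$. Subtracting, and using weak convergence and the Brezis-Lieb lemma (A3), we find
\begin{equation}\label{eq:rest}
 q_\la(r_n)\le\|r_n\|_p^p+o(1),\qquad \|r_n\|_p^p\to b':=b-\|w\|_p^p .
\end{equation}

If $b'=0$, then $r_n\to0$ in $H^1(\R^N)$, so $\|w\|_2=\rho$. Hence $t=1$ and $b=\|Z\|_p^p$, and \eqref{eq:t} gives $c=m$. This contradicts Proposition \ref{prop:link}.

If $b'>0$, then \eqref{eq:rest} and the Sobolev inequality \eqref{eq:sob} give $b'\ge\|U_\la\|_p^p$, that is, $b\ge2t^\si\|Z\|_p^p$. From \eqref{eq:t} and $c\le2m$ we obtain
\[
 2(1-\si)+\si t\ \ge\ 2t^\si\ \ge\ 2+2\si\ln t,\qquad\text{so that}\qquad t\ge2+2\ln t .
\]
However, the concave function $2+2\ln t-t$ is positive at $t=1$ and at $t=5$ (because $e^3<25$), and hence on all of $[1,5]$. This contradicts Proposition \ref{prop:t} and completes the proof of Theorem \ref{thm:gen}.\qed

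\section{Proof of Theorem \ref{thm:main}}\label{sec:cases}

In both cases $(H_0)$ holds, in the second one by the H\"older and Sobolev inequalities. To check $(H_1)$ and $(H_2)$ we use
\[
 N(p-2)=2\ga,\qquad N(p-2)-4=2(\ga-2),\qquad 2N-p(N-2)=2\si(p-2).
\]

\begin{proof}[The case $(V_1)$]
By \eqref{eq:fibre}, $F(z_{y,h})\le m+\frac12\|V\|_\infty\rho^2<2m$, which is $(H_1)$. The denominator in \eqref{eq:V1} is at least $2(p-2)\cdot2\ga(2p-1)\ge8\ga(p-2)^2$, so $\rho^2\|W\|_\infty^2\le\si^2m\frac{\ga-2}\ga$. For $u\in S_\rho$ it follows that
\[
 \|Wu\|_2\|\nabla u\|_2\le\si\Big(m\cdot\frac{\ga-2}\ga\|\nabla u\|_2^2\Big)^{1/2},
\]
and the arithmetic-geometric mean inequality gives $(H_2)$.
\end{proof}

\begin{proof}[The case $(V_2)$]
The two brackets in \eqref{eq:V2} equal $1+\ga$ and $1+\ga/\si$. Hence $A^2\|V\|_{N/2}\le\nu:=\frac{\ga-2}{N\ga}$ and $A\|W\|_N\le\frac{\si(\ga-2)}{2\ga}$. By the H\"older and Sobolev inequalities,
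\begin{equation}\label{eq:forms}
 \ir Vu^2\,dx\le\nu\|\nabla u\|_2^2,\qquad \|Wu\|_2\le\frac{\si(\ga-2)}{2\ga}\|\nabla u\|_2 .
\end{equation}
The second estimate implies $(H_2)$. The first one implies $(H_1)$, since
\[
 F(z_{y,h})\le\Big(\frac{1+\nu}2\,e^{2h}-\frac{e^{\ga h}}\ga\Big)\|\nabla Z\|_2^2\le(1+\nu)^{\frac\ga{\ga-2}}\,m\le e^{1/N}m<2m .\qedhere
\]
\end{proof}

\appendix

\section{Classical results used in the proof}\label{app}

Let $N\ge1$, $2<p<2^*$ and $\la>0$.

\begin{itemize}
\item[(A1)] Every nontrivial nonnegative solution $w\in H^1(\R^N)$ of $-\Delta w+\la w=w^{p-1}$ is a translate of $U_\la$. The function $U_\la$ is positive, bounded and vanishes at infinity \cite{BL,GNN,K}.

\item[(A2)] The sharp Sobolev inequality
\begin{equation}\label{eq:sob}
 q_\la(u)\ge\|U_\la\|_p^{p-2}\,\|u\|_p^2\qquad\text{for all }u\in H^1(\R^N)
\end{equation}
holds, with equality for $u=U_\la$. If $\|u_n\|_p=\|U_\la\|_p$ and $q_\la(u_n)\to q_\la(U_\la)$, then a subsequence of suitable translates of $u_n$ converges to $U_\la$ or to $-U_\la$ in $H^1(\R^N)$. This is Lions' compactness theorem for minimizing sequences \cite{L}, combined with (A1).

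\item[(A3)] Let $(u_n)$ be bounded in $H^1(\R^N)$. If $\sup_y\int_{y+B_1}u_n^2\to0$, then $\|u_n\|_p\to0$ \cite[Lemma I.1]{L}. If $u_n\to u$ a.e., then $\|u_n\|_p^p-\|u_n-u\|_p^p\to\|u\|_p^p$ \cite{BrL}.

\item[(A4)] Let $M$ be a complete connected Hilbert manifold and $J\in C^1(M,\R)$. Let $\mathcal G$ be the set of continuous extensions $Q\to M$ of a given map $g_0:\pa Q\to M$, and assume that
\[
 \max_{\pa Q}J\circ g_0<c:=\inf_{g\in\mathcal G}\max_QJ\circ g<\infty .
\]
If $g_n\in\mathcal G$ and $\max_QJ\circ g_n\to c$, then there are $x_n\in M$ with $J(x_n)\to c$, $\|dJ(x_n)\|\to0$ and $\dist(x_n,g_n(Q))\to0$. This is a special case of \cite[Theorem 3.2]{G}.
\end{itemize}

Finally, for $p>2+\frac4N$ we used the following consequence of the sharp Gagliardo-Nirenberg inequality \cite{W}:
\begin{equation}\label{eq:GN}
 u\in S_\rho,\quad\|\nabla u\|_2\le\|\nabla Z\|_2\qquad\Longrightarrow\qquad\frac\ga p\|u\|_p^p\le\|\nabla u\|_2^2 .
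\end{equation}
To derive it from \eqref{eq:sob}, choose $h$ with $\|h\star u\|_p=\|Z\|_p$. Then \eqref{eq:sob} with $\la=\la_\rho$ gives $e^h\|\nabla u\|_2\ge\|\nabla Z\|_2$, so $h\ge0$. By \eqref{eq:Z},
\[
 \frac\ga p\|u\|_p^p=e^{-\ga h}\|\nabla Z\|_2^2\le e^{-2h}\|\nabla Z\|_2^2\le\|\nabla u\|_2^2 .
\]

\begin{thebibliography}{99}

\bibitem{BMRV} T. Bartsch, R. Molle, M. Rizzi, G. Verzini, \emph{Normalized solutions of mass supercritical Schr\"odinger equations with potential}, Comm. Partial Differential Equations \textbf{46} (2021), 1729--1756. Statements are quoted from arXiv:2008.07431v1.

\bibitem{BQZ} T. Bartsch, S. Qi, W. Zou, \emph{Normalized solutions to Schr\"odinger equations with potential and inhomogeneous nonlinearities on large smooth domains}, Math. Ann. \textbf{390} (2024), 4813--4859.

\bibitem{BC} V. Benci, G. Cerami, \emph{Positive solutions of some nonlinear elliptic problems in exterior domains}, Arch. Rational Mech. Anal. \textbf{99} (1987), 283--300.

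\bibitem{BL} H. Berestycki, P.-L. Lions, \emph{Nonlinear scalar field equations I. Existence of a ground state}, Arch. Rational Mech. Anal. \textbf{82} (1983), 313--345.

\bibitem{BrL} H. Brezis, E. Lieb, \emph{A relation between pointwise convergence of functions and convergence of functionals}, Proc. Amer. Math. Soc. \textbf{88} (1983), 486--490.

\bibitem{CJ} P. Carrillo, L. Jeanjean, \emph{Normalized solutions to mass supercritical Schr\"odinger equations with radial potentials}, arXiv:2603.06390.

\bibitem{DZ} Y. Ding, X. Zhong, \emph{Normalized solution to the Schr\"odinger equation with potential and general nonlinear term: mass super-critical case}, J. Differential Equations \textbf{334} (2022), 194--215.

\bibitem{G} N. Ghoussoub, \emph{Duality and Perturbation Methods in Critical Point Theory}, Cambridge Tracts in Mathematics 107, Cambridge University Press, 1993.

\bibitem{GNN} B. Gidas, W.-M. Ni, L. Nirenberg, \emph{Symmetry of positive solutions of nonlinear elliptic equations in $\R^n$}, in: Mathematical Analysis and Applications, Part A, Academic Press, 1981, 369--402.

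\bibitem{HIJ} Z. He, N. Ikoma, C. Ji, \emph{Normalized solutions of $L^2$-supercritical NLS equations with periodic potentials}, arXiv:2609.02147.

\bibitem{J} L. Jeanjean, \emph{Existence of solutions with prescribed norm for semilinear elliptic equations}, Nonlinear Anal. \textbf{28} (1997), 1633--1659.

\bibitem{K} M. K. Kwong, \emph{Uniqueness of positive solutions of $\Delta u-u+u^p=0$ in $\R^n$}, Arch. Rational Mech. Anal. \textbf{105} (1989), 243--266.

\bibitem{L} P.-L. Lions, \emph{The concentration-compactness principle in the calculus of variations. The locally compact case, part 2}, Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire \textbf{1} (1984), 223--283.

\bibitem{MRV} R. Molle, G. Riey, G. Verzini, \emph{Normalized solutions to mass supercritical Schr\"odinger equations with negative potential}, J. Differential Equations \textbf{333} (2022), 302--331.

\bibitem{PR} X. Peng, M. Rizzi, \emph{Normalized solutions of mass supercritical Schr\"odinger-Poisson equation with potential}, arXiv:2312.07277.

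\bibitem{W} M. I. Weinstein, \emph{Nonlinear Schr\"odinger equations and sharp interpolation estimates}, Comm. Math. Phys. \textbf{87} (1983), 567--576.

\end{thebibliography}

\end{document}
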